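\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\title[Stable maps and geodesic boundary]{Stable maps and hyperbolic $3$-manifolds with geodesic boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}{Claim}
\theoremstyle{remark}
\newtheorem*{definition}{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\II}{\mathrm{II}}
\newcommand{\voct}{v_{\mathrm{oct}}}
\newcommand{\vtet}{v_{\mathrm{tet}}}
\newcommand{\Nbd}{\operatorname{Nbd}}
\newcommand{\Int}{\operatorname{Int}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\area}{\operatorname{area}}
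\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\begin{abstract}
Hyperbolic volume gives a linear lower bound for the number of codimension-$2$ singular fibers of a stable map of a $3$-manifold into the plane, and for the number of vertices of a shadow. We show that there is no linear bound in the opposite direction once geodesic boundary is allowed. Every finite-volume hyperbolic $3$-manifold with non-empty compact geodesic boundary has finite covers, of arbitrarily large volume $V$, for which both numbers are at least a constant times $V\log V$.
\end{abstract}

\maketitle

\begin{small}
\hspace{2em}\textbf{2020 Mathematics Subject Classification}: 57R45; 57K32, 30F40, 30F60
\end{small}

\section*{Introduction}

A stable map $f$ of a closed orientable $3$-manifold $M$ into $\R^2$ has finitely many fiber components that contain two singular points. They come in two types, and form the sets $\II^2(f)$ and $\II^3(f)$. Saeki \cite{Sae96} proved that both sets can be made empty exactly when $M$ is a graph manifold. Ishikawa--Koda \cite{IK17} and Furutani--Koda \cite{FK21} determined the hyperbolic links in $S^3$ for which one such fiber suffices. Behind these results lies the question of how closely the least number of these fibers follows the hyperbolic volume.

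Costantino--Thurston \cite{CT08} and Gromov \cite{Gro09} bounded this number from below by a multiple of the Gromov norm $\|M\|$. The approach of \cite{CT08} goes through the shadow complexity $\mathrm{sc}(M)$, the least number of vertices of a shadow of $M$. When $\partial M$ is empty or consists of tori, it gives
\[
\frac{\vtet}{2\voct}\,\|M\|\ \le\ \mathrm{sc}(M)\ \le\ C\,\|M\|^2 .
\]
Here $\vtet$ and $\voct$ are the volumes of the regular ideal tetrahedron and octahedron. The lower bound is attained by infinitely many manifolds. For the related problem of filling a triangulated $3$-manifold by a $4$-manifold, Manin--Weinberger \cite{MW23} have lowered the exponent $2$ to $1+\varepsilon$. It is therefore natural to ask whether the true growth is linear. As far as we know, no lower bound growing faster than the volume has appeared.

Shadow complexity is also defined for manifolds with boundary of higher genus \cite{CT08,IK17}. In this paper we show that for these manifolds the growth is not linear, and that the failure occurs in every commensurability class. We say that a compact connected orientable $3$-manifold is {\it hyperbolic with geodesic boundary} if, after its boundary tori are removed, it carries a complete hyperbolic metric of finite volume with non-empty totally geodesic boundary. Our main theorem is the following.

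\begin{theorem}\label{thm:main}
Let $E$ be hyperbolic with geodesic boundary. Then there exist $c>0$ and finite covers $E_k$ of $E$, with volumes $V_k\to\infty$, that have the following property. If $L$ is a $($possibly empty$)$ link in a $3$-manifold $M$ without boundary tori, and the exterior of $L$ is $E_k$, then
\begin{enumerate}
\item every shadow of $(M,L)$ has at least $c\,V_k\log V_k$ vertices; and
\item every stable map $f$ of $(M,L)$ satisfies $|\II^2(f)|+|\II^3(f)|\ge c\,V_k\log V_k$.
\end{enumerate}
\end{theorem}

Here a stable map takes values in a half-plane and restricts to a Morse function on $\partial M$, see Section~\ref{subsec:stable}. This is the boundary condition that matches shadows. A different one is studied by Iwakura \cite{Iwa26}. Shadow complexity also fails to be linear in the size of a triangulation.

\begin{corollary}\label{cor:main}
There exist compact hyperbolic $3$-manifolds $M_k$ with geodesic boundary, triangulated with $t_k\to\infty$ tetrahedra, and constants $c,C>0$, such that $\mathrm{sc}(M_k)\ge c\,t_k\log t_k$, while the doubles satisfy $\mathrm{sc}(DM_k)\le C\,t_k$.
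\end{corollary}

Thus cutting a closed hyperbolic manifold along a totally geodesic surface can multiply its shadow complexity by an arbitrarily large factor. The corollary also shows that the boundary is essential to our argument. We do not decide whether the growth is linear for closed manifolds, or for those bounded by tori only.

The proof has four steps. A small shadow yields a convex cocompact structure with small convex core, whose conformal boundary has a short pants decomposition (Section~\ref{sec:cores}). By decreasing the renormalized volume, we move this conformal boundary until it is almost Fuchsian, along a path that is short for an $L^1$ metric on Teichm\"uller space (Section~\ref{sec:descent}). For suitable covers, the end of the path is then close to the geodesic boundary (Section~\ref{sec:skinning}). Finally, few covers of a surface can be reached by such short paths (Section~\ref{sec:count}). The difficulty throughout is to keep the constants independent of the genus.

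Several ideas come from earlier work. The second step is modelled on the Weil--Petersson gradient flow with surgery of Bridgeman--Brock--Bromberg \cite{BBB19,BBB23}, whose constants depend on the genus. The third is a uniform version of McMullen's contraction theorem \cite{McM89,McM90}. The fourth uses the encoding method of Sleator--Tarjan--Thurston \cite{STT92}. It also uses the observation of Guth--Parlier--Young \cite{GPY11} that there are about $g^{2g}$ surfaces of genus $g$ but only about $g^g$ types of pants decomposition. A related comparison with the size of moduli space appears in Wu's determination of its Weil--Petersson diameter \cite{Wu26}.

\section{Preliminaries}

The letter $C$ denotes a positive constant that may change from line to line. It is universal unless otherwise stated. The exterior of a link $L$ is denoted by $E(L)$. We write $DM$ for the double of $M$ along its boundary components of genus at least $2$.

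\subsection{Stable maps}\label{subsec:stable}

For stable maps of closed $3$-manifolds and their singular fibers we refer to \cite{FK21,IK17}. Cusp points are allowed. Let $M$ be a compact orientable $3$-manifold all of whose boundary components have genus at least $2$, and let $L$ be a link in $M$.

\begin{definition}
A smooth map $f:M\to\R\times[0,\infty)$ is a {\it stable map of $(M,L)$} if
\begin{enumerate}
\item $f^{-1}(\R\times\{0\})=\partial M$, and $f(x,t)=(f_0(x),t)$ on a collar of $\partial M$, where $f_0$ is a Morse function with distinct critical values; and
\item the map $Df:DM\to\R^2$ obtained by reflection is stable, and $L$ consists of definite fold points.
\end{enumerate}
\end{definition}

Such maps exist by general position. The map $Df$ has twice as many fibers of types $\II^2$ and $\II^3$ as $f$.

\subsection{Shadows}

A {\it simple polyhedron} is a compact polyhedron $P$ locally modelled on the cone over the $1$-skeleton of a tetrahedron. Points corresponding to the cone point are its {\it vertices}. Points corresponding to the base of the cone form its boundary $\partial P$, which is a union of circles and trivalent graphs. Each component of $\partial P$ is colored $i$, $e$ or $f$.

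Suppose that $P$ is embedded properly and locally flatly in a compact oriented $4$-manifold $W$ that collapses onto it. Then $P$ is a {\it shadow} of
\[
(M,L)=\bigl(\partial W-\Int\Nbd(\partial_eP;\partial W),\ \partial_iP\bigr).
\]
Every pair $(M,L)$ as above has a shadow \cite{Tur94}.

\begin{theorem}[Costantino--Thurston {\cite[Sections 3 and 4]{CT08}}, see also \cite{IK17}]\label{thm:CT}
Let $L$ be a link in a closed orientable $3$-manifold $M$.
\begin{enumerate}
\item If $(M,L)$ has a shadow with $n$ vertices, then $\vtet\|E(L)\|\le2n\voct$.
\item Let $f$ be a stable map of $(M,L)$, and $Q$ a finite union of components of regular fibers. Then $(M,L\cup Q)$ has a shadow with at most $|\II^2(f)|+2|\II^3(f)|$ vertices.
\end{enumerate}
\end{theorem}

The shadow in (2) is the Stein factorization of $f$, modified near the fibers of type $\II^3$, with a small disk removed from a region for each component of $Q$.

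\subsection{Teichm\"uller spaces}

Let $S$ be a closed oriented surface, possibly disconnected, whose components have genus at least $2$. We give each $Y$ in the Teichm\"uller space $\T(S)$ its hyperbolic metric, with area form $dA$. A pants decomposition is {\it short} on $Y$ if all its curves have length at most $1$. For a holomorphic quadratic differential $\psi$ we set $\|\psi\|_\infty=\sup|\psi|/dA$.

Each tangent vector $v$ at $Y$ is represented by a unique harmonic Beltrami differential $\mu_v$. Put
\[
\|v\|_1=\int_Y|\mu_v|\,dA,
\]
and let $d_1$ be the induced path metric on $\T(S)$. Bers' reproducing kernel, which projects Beltrami differentials to harmonic ones, has $L^1$ norm $3$. Hence
\begin{equation}\label{eq:bers}
\|v\|_1\le3\int_Y|\mu|\,dA\qquad\text{for every representative $\mu$ of $v$.}
\end{equation}
The Teichm\"uller metric $d_T$ is the complete geodesic metric whose infinitesimal form is $\inf\|\mu\|_\infty$. By \eqref{eq:bers}, we have $d_1\le3\area(S)\,d_T$.

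For $p\in Y$ put $r(p)=\min\{1,\sinh\operatorname{inj}(p)\}$, and let $D(p,R)$ be the hyperbolic ball of radius $R$ about $p$. By the collar lemma \cite[Chapter 4]{Bus92}, the set $\{r<1\}$ lies in disjoint collars. There $r=\sinh(\ell/2)\cosh x$, where $x$ is the distance to the core and $\ell$ is its length. In particular $\log r$ is $1$-Lipschitz, and a ball of radius $2$ in the universal cover $\D$ covers $D(p,2)$ at most $C/r(p)$ times. The mean value inequality therefore gives, for harmonic $\mu$,
\begin{equation}\label{eq:mean}
r(p)\sup_{D(p,1)}|\mu|\le C\int_{D(p,2)}|\mu|\,dA .
\end{equation}

\subsection{Convex cocompact structures}\label{subsec:cc}

Let $N$ be hyperbolic with geodesic boundary and without boundary tori. Every $Y\in\T(\partial N)$ is the conformal boundary of a unique convex cocompact hyperbolic structure on $\Int N$. We write $V_C(Y)$ for the volume of its convex core, $V_R(Y)$ for its renormalized volume, and $Y_N\in\T(\partial N)$ for the geodesic boundary.

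The components of the domain of discontinuity are disks. The Schwarzian derivatives of their Riemann maps define a holomorphic quadratic differential $\phi_Y$ on $Y$. Since $N$ is acylindrical, no non-trivial element of $\pi_1N$ preserves two components. Consequently an essential simple closed curve on $\partial N$ is not a proper power in $\pi_1N$.

\begin{theorem}[see \cite{KS08,Sch13,BBB19}]\label{thm:VR}
The function $V_R$ is smooth, and
\[
dV_R(\mu)=\Re\int_Y\phi_Y\,\mu,\qquad 0\le V_R\le V_C\le V_R+3\pi|\chi(\partial N)| .
\]
\end{theorem}

Nehari's bound $\|\phi_Y\|_\infty\le3/2$ shows that $V_R$ is $\frac32$-Lipschitz for $d_1$.

The cover associated with a component of $\partial N$ is quasi-Fuchsian, and one of its two conformal boundaries is a component of $Y$. The mirror images of the other ones define the {\it skinning map} $\sigma:\T(\partial N)\to\T(\partial N)$, which fixes $Y_N$. For a closed hyperbolic surface $X$, let $\Theta_X$ be the operator that pushes integrable holomorphic quadratic differentials forward from $\D$ to $X$. Its norm with respect to $\int|\psi|$ is at most $1$.

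\begin{theorem}\label{thm:skin}
Let $Y\in\T(\partial N)$.
\begin{enumerate}
\item {\rm(Ahlfors--Weill \cite{AW62})} If $\|\phi_Y\|_\infty<1/2$, then $d_T(Y,\sigma(Y))\le\tanh^{-1}(2\|\phi_Y\|_\infty)$.
\item {\rm(McMullen \cite[Section 5]{McM90})} The Teichm\"uller norm of $d\sigma$ at $Y$ is at most the maximum of $\|\Theta_X\|$ over the components $X$ of $Y$.
\end{enumerate}
\end{theorem}

\section{Relationship between shadows and convex cores}\label{sec:cores}

\begin{proposition}\label{prop:cores}
Let $(M,L)$ be as in Section~\ref{subsec:stable}, and let $N$ be a Dehn filling of $E(L)$ as in Section~\ref{subsec:cc}. Suppose that $(M,L)$ has a shadow with $n$ vertices, or a stable map $f$ with $|\II^2(f)|+2|\II^3(f)|=n$. Then some $Y\in\T(\partial N)$ has a short pants decomposition and satisfies $V_C(Y)\le2n\voct$.
\end{proposition}

\begin{proof}
We first find a pants decomposition $Q$ of $\partial M=\partial N$ with
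\begin{equation}\label{eq:norm}
\vtet\,\|DE(L)-\Int\Nbd(Q)\|\le4n\voct .
\end{equation}

Suppose that $P\subset W$ is a shadow with $n$ vertices. Let $Q$ consist of the meridians of the edges of the trivalent graph $\partial_eP$. Take a small $3$-ball in $\partial W$ around each vertex of this graph, and glue $(W,P)$ to its mirror image along these balls. The result is a shadow with $2n$ vertices, in which the edges of $\partial_eP$ have been doubled to circles. The exterior of these circles and of the two copies of $L$ is the double of $E(L)$ along the pairs of pants of $\partial M-Q$. This is $DE(L)-\Int\Nbd(Q)$, so \eqref{eq:norm} follows from Theorem~\ref{thm:CT}~(1).

Suppose instead that $f$ is given. Choose one regular level of $f_0$ between each two consecutive critical values. These levels cut $\partial M$ into disks, annuli and pairs of pants. Keeping one curve in each essential isotopy class, we obtain a pants decomposition $Q$ made of components of regular fibers of $Df$. Now \eqref{eq:norm} follows from Theorem~\ref{thm:CT}.

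The curves of $Q$ are disjoint simple geodesics in the closed hyperbolic manifold $DN$, so $DN-Q$ is hyperbolic \cite{Koj88}. The Gromov norm does not increase under Dehn filling, and hence $\vol(DN-Q)\le4n\voct$. The reflection of $DN-Q$ is an isometry.

We now argue as in Bonahon--Otal \cite{BO04}. By the orbifold Dehn filling theorem \cite{Thu80}, for large $j$ this structure deforms, together with its reflection, to a hyperbolic structure on $DN$ with cone angle $2\pi/j$ along $Q$. Its volume is smaller, and the lengths of the curves of $Q$ tend to $0$ as $j\to\infty$. One half of it is a copy of $N$ whose boundary is totally geodesic off $Q$ and has dihedral angle $\pi/j$ along $Q$. This half is the convex core of a convex cocompact structure $Y$, and $V_C(Y)\le2n\voct$.

A bending line of length $l$ gives an annulus of modulus $(\pi-\pi/j)/l$ in the conformal boundary. Therefore $Q$ is short on $Y$ when $j$ is large.
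\end{proof}

\section{Decreasing the renormalized volume}\label{sec:descent}

Let $N$ be as in Section~\ref{subsec:cc}. If $\phi_Y$ is large at some point, a deformation of $Y$ near that point decreases $V_R$ at a definite rate with respect to $d_1$. The metric $d_1$ is incomplete, so such a descent could stop at a noded surface. The next proposition, which is proved in the Appendix, prevents this.

\begin{proposition}\label{prop:open}
For each $B>0$ there exist $\varepsilon,\eta>0$, depending on $N$ and $B$, with the following property. If $V_R(Y)\le B$ and $Y$ has a closed geodesic of length less than $\varepsilon$, then some $Y'\in\T(\partial N)$ satisfies
\[
V_R(Y')+\tfrac1{12}\,d_1(Y,Y')\le V_R(Y)-\eta .
\]
\end{proposition}

The dependence on $N$ does no harm, because only the factor $1/12$ enters the following statement.

\begin{proposition}\label{prop:descent}
For each $Y_1\in\T(\partial N)$ and each $0<\delta\le1/12$, there exists $Y_2\in\T(\partial N)$ with
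\[
d_1(Y_1,Y_2)\le\frac{V_C(Y_1)+1}{\delta}\qquad\text{and}\qquad\|\phi_{Y_2}\|_\infty\le6\delta .
\]
\end{proposition}

\begin{proof}
The function $G=V_R+\delta\,d_1(Y_1,\cdot)$ is continuous and non-negative. Take $\varepsilon$ and $\eta$ from Proposition~\ref{prop:open} for $B=V_C(Y_1)+1$, and let $0<\theta<\min\{\eta,1\}$. Ekeland's variational principle \cite{Eke74}, applied in the complete metric $d_T$, gives $Y_2$ with
\[
G(Y_2)\le\inf G+\theta,\qquad G(Z)\ge G(Y_2)-\theta\,d_T(Y_2,Z)\quad\text{for all }Z .
\]
We have $G(Y_2)\le G(Y_1)+1\le B$. This gives the bound on $d_1(Y_1,Y_2)$, and also $V_R(Y_2)\le B$.

If $Y_2$ had a closed geodesic shorter than $\varepsilon$, Proposition~\ref{prop:open} would give $G(Y')\le G(Y_2)-\eta<\inf G$. So it has none. By \eqref{eq:mean}, every tangent vector $v$ at $Y_2$ then satisfies $\|\mu_v\|_\infty\le C_\varepsilon\|v\|_1$, where $C_\varepsilon$ depends only on $\varepsilon$.

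We may choose $\theta\le\delta/C_\varepsilon$. The second property of $Y_2$ then gives $|dV_R(v)|\le2\delta\|v\|_1$ for all $v$. By \eqref{eq:bers} and Theorem~\ref{thm:VR},
\[
\Bigl|\Re\int\phi_{Y_2}\,\mu\Bigr|\le6\delta\int|\mu|\,dA
\]
for every Beltrami differential $\mu$. This means that $\|\phi_{Y_2}\|_\infty\le6\delta$.
\end{proof}

\section{Skinning maps of covers}\label{sec:skinning}

We next show that the surface $Y_2$ is close to the geodesic boundary, uniformly over a family of covers. As in \cite{McM89}, the source of contraction is the non-amenability of free groups.

\begin{lemma}\label{lem:theta}
Let $\D/\Gamma$ be a closed hyperbolic surface, and $K$ a non-trivial normal subgroup of $\Gamma$. Then there exists $\kappa<1$ with the following property. If $K\subset H\subset\Gamma$, the subgroup $H$ has finite index, and $d_T(X,\D/H)\le1$, then $\|\Theta_X\|\le\kappa$.
\end{lemma}

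\begin{proof}
The group $K$ contains a free group of rank $2$, with basis $x,y$ say. The commutators $a_1=[x,y]$ and $a_2=[x,y^2]$ also generate a free group of rank $2$.

Write $X=\D/H'$, and let $F:\D\to\D$ be an $e^2$-quasiconformal map conjugating $H$ to $H'$. It is a quasi-isometry with universal constants. For $g\in\Gamma$ put $p_g=F(g\cdot0)$. Since $K$ is normal, we have a homomorphism
\[
K\to H',\qquad k\mapsto\gamma_{g,k}=Fgkg^{-1}F^{-1},
\]
and $\gamma_{g,k}(p_g)=p_{gk}$. The distance from $p_g$ to $p_{gk}$ is bounded in terms of $k$.

Choose $R$ so that the balls $D(p_g,R)$ cover $\D$. Choose $R'$ so that $D(p_g,R'-1)$ contains $D(p_{gk},R)$ for every word $k$ of length at most $6$ in $x^{\pm1},y^{\pm1}$. These radii, and the multiplicity of the cover by the balls $D(p_g,R')$, can be bounded in terms of $\Gamma$ and $K$. The constants $C$ below depend only on these groups.

Suppose that the lemma fails. Then there are surfaces $X_n$ as in the statement, and differentials $\psi_n$ on $\D$, with $\int|\psi_n|=1$ and $\int|\Theta_{X_n}\psi_n|\ge1-1/n$. Let $\nu_n$ be the lift to $\D$ of the Beltrami differential $|\Theta_{X_n}\psi_n|/\Theta_{X_n}\psi_n$. The non-negative density $|\psi_n|-\Re(\nu_n\psi_n)$ has integral at most $1/n$. Put
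\begin{gather*}
m(g)=\int_{D(p_g,R)}|\psi_n|,\qquad
\Delta(g)=\sum_{i=1}^2\max\{m(g)-m(ga_i),0\},\\
e(g)=\int_{D(p_g,R')}\Bigl(|\psi_n|+n\bigl(|\psi_n|-\Re(\nu_n\psi_n)\bigr)\Bigr).
\end{gather*}

Right multiplication by $a_1$ and $a_2$ makes $\Gamma$ a union of $4$-regular trees. In such a tree, at least $2|A|$ edges leave any finite set $A$ of vertices. Applying this to the superlevel sets of $m$, we get
\[
\sum_g\Delta(g)=\frac12\sum_{g,i}|m(g)-m(ga_i)|\ge\sum_gm(g)\ge1 .
\]
On the other hand $\sum_ge(g)\le C$. Hence some $g=g_n$ satisfies $\Delta(g)>0$ and $e(g)\le C\Delta(g)$.

Move $p_g$ to $0$ by an isometry, and rescale $\psi_n$ so that $\Delta(g)=1$. Along a subsequence, $\psi_n$ converges locally uniformly on $D(0,R')$ to some $\psi$, and $\gamma_{g,k}$ converges to an isometry $\gamma_k$ for each $k\in\langle x,y\rangle$. The equality $\Delta(g)=1$ passes to the limit, so $\psi\ne0$.

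The bound on $e(g)$ shows that $\nu_n\to|\psi|/\psi$ in measure on $D(0,R')$. Since $\nu_n$ is invariant under $\gamma_{g,k}$, the meromorphic functions $\gamma_x^*\psi/\psi$ and $\gamma_y^*\psi/\psi$ are positive almost everywhere on their connected domains. They are therefore constant. The constants cancel in a commutator, so $\gamma_{a_i}^*\psi=\psi$ on $D(0,R)$ for $i=1,2$. Then the limit of $\Delta(g)$ is $0$, a contradiction.
\end{proof}

\begin{proposition}\label{prop:close}
Let $N$ be as in Section~\ref{subsec:cc}. Let $K$ be a normal subgroup of $\pi_1N$ that meets the fundamental group of every component of $\partial N$ non-trivially. Then there exists $\delta_0>0$ with the following property. If $\widetilde N$ is a finite cover of $N$ with $K\subset\pi_1\widetilde N$, and $Y\in\T(\partial\widetilde N)$ satisfies $\|\phi_Y\|_\infty\le\delta_0$, then $d_T(Y,Y_{\widetilde N})\le1$.
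\end{proposition}

\begin{proof}
Apply Lemma~\ref{lem:theta} to each component of $\partial N$, and let $\kappa<1$ be the largest of the resulting constants. By Theorem~\ref{thm:skin}~(2), the skinning map of $\widetilde N$ satisfies $\|d\sigma\|\le1$ everywhere, and $\|d\sigma\|\le\kappa$ within distance $1$ of its fixed point $Y_{\widetilde N}$.

Suppose that $s=d_T(Y,Y_{\widetilde N})>1$. A geodesic from $Y_{\widetilde N}$ to $Y$ is sent by $\sigma$ to a path of length at most $\kappa+s-1$. Hence $d_T(Y,\sigma(Y))\ge1-\kappa$. This contradicts Theorem~\ref{thm:skin}~(1) if $2\delta_0<\tanh(1-\kappa)$.
\end{proof}

\section{Counting covers of a surface}\label{sec:count}

The aim of this section is the following estimate.

\begin{proposition}\label{prop:count}
Let $S$ be a connected closed hyperbolic surface of genus $h$. There exists $C_S$ such that, for all $d\ge1$ and $\Lambda\ge0$, at most $C_S^{\,d+\Lambda}\,d^{(h-1)d}$ connected $d$-fold covers of $S$ lie within $d_1$-distance $\Lambda$ of a surface with a short pants decomposition.
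\end{proposition}

Covers are counted up to equivalence, and they carry the lifted metric. To prove the proposition, we follow a path of surfaces by a graph that changes in local moves. Graphs are finite and simple, and isolated vertices are ignored.

\begin{definition}
A {\it $k$-move} is one of the following operations, performed between graphs of degree at most $k$: attaching a new vertex by a single edge; adding an edge between two vertices at distance at most $k$; or deleting an edge.
\end{definition}

\begin{lemma}[cf.\ Sleator--Tarjan--Thurston \cite{STT92}]\label{lem:STT}
From a given graph with $n$ vertices, at most $C_k^{\,n+m}$ isomorphism classes of graphs can be reached by at most $m$ $k$-moves. Here $C_k$ depends only on $k$.
\end{lemma}

\begin{proof}
Give the edge ends at each vertex distinct labels in $\{1,\dots,k\}$. Each move takes place along an embedded path of length at most $k$: the vertex of attachment, a path joining the ends of the new edge, or the deleted edge. The {\it type} of the move consists of its kind, the labels along the path, and the labels of the new edge, if any.

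For each vertex, list in chronological order the moves whose paths contain it, recording only the type and the position of the vertex on the path. Write down the lists of the original vertices in a fixed order. Let each list be followed, recursively, by those of the vertices that were attached to that vertex. The result is a word of length at most $n+(k+2)m$ in an alphabet depending on $k$. We claim that this word determines the final graph.

To decode it, look in the current graph for a path that has the labels prescribed by some type, and all of whose vertices have that type, with the correct position, at the head of their lists. Perform the move, erase these entries, and repeat. The earliest move not yet performed always provides such a path.

It remains to see that every such path comes from a single move of the original sequence. Let $\beta$ be the earliest of the moves at the heads of its lists, and let $v$ be a vertex of the path at which $\beta$ is the head. The edges at $v$ are now the same as they were just before $\beta$. So the neighbors of $v$ on our path are its neighbors on the path of $\beta$, and $\beta$ is still on their lists. By the choice of $\beta$, it is at the head there too. Continuing along the path proves the claim.
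\end{proof}

Let $X$ be a connected closed hyperbolic surface of genus $g$. Let $\rho$ be the path metric obtained by multiplying the hyperbolic length element by the function $r$, and let $B(p,R)$ denote a ball for $\rho$. By the formula for $r$ in a collar, each component of $\{r<\varepsilon\}$ has $\rho$-diameter and hyperbolic area at most $C\varepsilon$, for $\varepsilon\le1$. Outside these components, the two length elements are comparable and the geometry is bounded, in terms of $\varepsilon$. It follows that
\begin{equation}\label{eq:balls}
\area B(p,1)\ge1/C,\qquad\area B(p,R)\le C_R,
\end{equation}
where the area is hyperbolic and $C_R$ depends only on $R$.

A finite cover of $X$ by non-empty open sets is {\it $b$-tame} if each member has $\rho$-diameter at most $b$, and each ball $B(p,1)$ meets at most $b$ members. Its {\it nerve} is the graph that records which pairs of members intersect. By \eqref{eq:balls}, the nerve has at most $C_b\,g$ vertices and degree at most $C_b$.

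Two members at $\rho$-distance at most $b$ are joined in the nerve by a path of length at most $C_b$, as one sees by following a shortest path in $X$. Therefore, if two $b$-tame covers differ by one member, their nerves differ by at most $C_b$ $k$-moves, where $k$ depends only on $b$. Passing through the union, we see that the nerves of any two $b$-tame covers of $X$ differ by at most $C_b\,g$ such moves.

\begin{lemma}\label{lem:evolve}
There are universal constants $b$ and $k$ with the following property. If $d_1(X_0,X_1)<\Lambda$, then $X_0$ and $X_1$ have $b$-tame covers whose nerves differ by at most $C\Lambda$ $k$-moves.
\end{lemma}

\begin{proof}
Join $X_0$ to $X_1$ by a smooth path $X_t$ of length less than $\Lambda$, and let $\mu_t$ be the harmonic representative of its velocity. We can realize the path by hyperbolic metrics on a fixed surface whose $t$-derivatives have pointwise norm at most $C|\mu_t|$, see \cite{Tro92}. We add a subscript $t$ to $r$, $\rho$, $B$ and $D$.

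We first show that, for almost every $t$ with $\rho_t(p,q)\le18$,
\begin{equation}\label{eq:clock}
|\partial_t\rho_t(p,q)|\le\omega_t(p):=C_0\int_{B_t(p,20)}|\mu_t|\,dA ,
\end{equation}
where $C_0$ is universal. If $r_t(z)<1$, a shortest essential loop at $z$ lies in $D_t(z,1)$. So the length element $r_t\,ds_t$ changes at $z$ at a rate of at most
\[
C\,r_t(z)\sup_{D_t(z,1)}|\mu_t|\;ds_t\le C\Bigl(\int_{D_t(z,2)}|\mu_t|\,dA\Bigr)ds_t ,
\]
by \eqref{eq:mean}. Integrate this along a $\rho_t$-shortest path from $p$ to $q$. On any ball $D_t(z,2)$ the function $r_t$ varies by a bounded factor, so the part of the path in that ball has bounded hyperbolic length. Fubini's theorem now gives \eqref{eq:clock}.

We maintain a finite set of {\it active} points. A point $p$ activated at time $s$ receives the fixed set $U_p=B_s(p,10)$. It stays active until the time $t$ at which $\int_s^t\omega_\tau(p)\,d\tau=1$. By \eqref{eq:clock}, as long as $p$ is active we have
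\[
B_t(p,9)\subset U_p\subset B_t(p,11).
\]
At time $0$, activate points one at a time, each outside the sets already chosen, until the sets cover the surface. When a point $p$ expires, do the same until the sets of the other active points cover the surface, and then discard $U_p$. Simultaneous expirations are treated one after another.

Of any two active points, the later one lies outside the set of the earlier one. So active points are at $\rho_t$-distance at least $9$ from each other. By \eqref{eq:balls}, all the covers that occur are $b$-tame for a universal $b$, and each expiration activates a bounded number of points. Thus each expiration costs a bounded number of moves.

For the same reason the balls $B_t(p,20)$ about the active points have bounded overlap, so $\sum_p\omega_t(p)\le C\int|\mu_t|\,dA$. Integrating in $t$ shows that there are at most $C\Lambda$ expirations.
\end{proof}

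\begin{proof}[Proof of Proposition~\ref{prop:count}]
In this proof the constants depend on $S$. A $d$-fold cover $\widetilde S$ has genus $g=(h-1)d+1$.

Suppose that a surface $X$ of genus $g$ has a short pants decomposition. Each pair of pants has bounded $\rho$-diameter and area $2\pi$. So, by \eqref{eq:balls}, small neighborhoods of them form a $C$-tame cover. Its nerve is a connected graph with $2g-2$ vertices and at most $3g-3$ edges. Such a graph is a tree together with at most $g$ further edges. The number of possible nerves is therefore at most
\[
4^{2g}\sum_{j\le g}\binom{2g^2}{j}\le C^g g^g\le C^d\,d^{(h-1)d}.
\]

Fix a simplicial triangulation $\tau$ of $S$. The open stars of the vertices of its lift form a $C$-tame cover of $\widetilde S$, whose nerve is the lifted $1$-skeleton. If $d_1(X,\widetilde S)\le\Lambda$, then Lemma~\ref{lem:evolve} and the remarks before it show that this graph is obtained from one of the above nerves by at most $C(d+\Lambda)$ $k$-moves, with $k$ depending only on $S$. By Lemma~\ref{lem:STT}, there are at most $C^{d+\Lambda}d^{(h-1)d}$ possibilities for it.

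Finally, the cover is determined by this graph together with the map from its vertices to those of $\tau$. There are at most $C^d$ such maps.
\end{proof}

\section{The main theorem}

We first combine Sections~\ref{sec:descent}--\ref{sec:count} into a statement on convex cores.

\begin{theorem}\label{thm:cores}
Let $N$ be as in Section~\ref{subsec:cc}. Then there exist a finite cover $N'$ of $N$ and $c>0$ with the following property. For every large $d$, there is a connected $d$-fold cover $N_d$ of $N'$ such that
\[
V_C(Y)\ge c\,d\log d
\]
for every $Y\in\T(\partial N_d)$ that has a short pants decomposition.
\end{theorem}

\begin{proof}
The group $\pi_1(DN)$ is hyperbolic and virtually compact special by Agol \cite{Ago13}. Its quasiconvex subgroups are therefore retracts of subgroups of finite index \cite{HW08,CDW12}. Apply this to a component of $\partial N$, and intersect with $\pi_1N$. We obtain a finite cover $N'$ of $N$, a component $S$ of $\partial N'$, and a retraction $\pi_1N'\to\pi_1S$. After pulling back a $3$-fold cover of $S$, we may assume that $S$ has genus $h\ge4$.

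Let $\Pi$ be the fundamental group of the closed orientable surface of genus $h-1$. Compose the retraction with the map that collapses one handle of $S$, to get
\[
\pi:\pi_1N'\to\pi_1S\to\Pi .
\]

\begin{claim}\label{claim:kernel}
The kernel of $\pi$ meets the fundamental group of every component $S'$ of $\partial N'$ non-trivially.
\end{claim}

\begin{proof}[Proof of Claim~\ref{claim:kernel}]
We may assume that the retraction is injective on $\pi_1S'$. The image is then a closed surface group, so it has finite index in $\pi_1S$. Hence it meets the infinite kernel of $\pi_1S\to\Pi$ non-trivially.
\end{proof}

Call a cover $\widetilde N$ of $N'$ {\it admissible} if it corresponds to $\pi^{-1}(H)$ for a subgroup $H\subset\Pi$ of index $d$. Since $\pi_1S\to\Pi$ is onto, the preimage $\widetilde S$ of $S$ is connected, and the cover $\widetilde S\to S$ determines $H$ up to conjugacy. The number of subgroups of index $d$ in $\Pi$ is asymptotic to $2d\,(d!)^{2h-4}$, see M\"uller--Puchta \cite{MP02}. From now on the constants depend on $N'$ and $\pi$. Since $2h-4\ge h$, for large $d$ the number of admissible covers is at least
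\begin{equation}\label{eq:many}
(d!)^{2h-4}\ge C^{-d}\,d^{hd}.
\end{equation}

By Claim~\ref{claim:kernel}, Proposition~\ref{prop:close} applies with $K=\ker\pi$ and gives a constant $\delta_0$. Put $\delta=\min\{1/12,\delta_0/6\}$.

Suppose that $\widetilde N$ is admissible, and that some $Y_1\in\T(\partial\widetilde N)$ with $V_C(Y_1)\le v$ has a short pants decomposition. Let $Y_2$ be given by Proposition~\ref{prop:descent}. By Proposition~\ref{prop:close} we have $d_T(Y_2,Y_{\widetilde N})\le1$. Hence
\[
d_1(Y_1,Y_{\widetilde N})\le\frac{v+1}{\delta}+3d\,\area(\partial N')\le C(v+d).
\]
The same bound holds after projecting to the factor $\T(\widetilde S)$. By Proposition~\ref{prop:count}, the number of such covers $\widetilde N$ is at most $C^{v+d}d^{(h-1)d}$.

Take $v=c\,d\log d$, with $c$ so small that $C^v\le d^{d/2}$. By \eqref{eq:many}, the proportion of these covers among the admissible ones tends to $0$ as $d\to\infty$. Any other admissible cover can be taken as $N_d$.
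\end{proof}

We note that the order $d\log d$ in Theorem~\ref{thm:cores} is optimal. By Cavendish--Parlier \cite{CP12}, a surface of genus $g$ is within Weil--Petersson distance $C\sqrt g\log g$ of one with a short pants decomposition. By the Cauchy--Schwarz inequality, their $d_1$-distance is at most $Cg\log g$. Theorem~\ref{thm:VR} then provides $Y$ with a short pants decomposition and $V_C(Y)=O(d\log d)$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fill the boundary tori of $E$, if any, along long slopes. By the hyperbolic Dehn filling theorem applied to $DE$, the resulting manifold $N$ is hyperbolic with geodesic boundary. Take the covers $N_d$ of Theorem~\ref{thm:cores}, and let $E_d\subset N_d$ be the preimage of $E$. It is a connected cover of $E$ whose volume is a fixed multiple of $d$, and $N_d$ is a Dehn filling of it.

Let $(M,L)$ have exterior $E_d$. Let $n$ be the number of vertices of a shadow of $(M,L)$, or the number $|\II^2(f)|+2|\II^3(f)|$ for a stable map $f$ of $(M,L)$. Proposition~\ref{prop:cores} and Theorem~\ref{thm:cores} give $2n\voct\ge c\,d\log d$. Both assertions follow after decreasing $c$.
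\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
Apply Theorem~\ref{thm:main} to a manifold $E$ without boundary tori, and put $M_k=E_k$. Lift a fixed triangulation and a fixed special spine of $E$ to $M_k$. The numbers of tetrahedra and of vertices obtained are proportional to $V_k$. The $4$-manifold $M_k\times[0,1]$ collapses onto the lifted spine, which is therefore a shadow of its boundary $DM_k$.
\end{proof}

\appendix
\section{Opening a short geodesic}

Here we prove Proposition~\ref{prop:open}. We need a standard consequence of Koebe's distortion theorem.

\begin{lemma}\label{lem:koebe}
Let $H$ be univalent on a horizontal strip, with $H(w+1)=H(w)+1$. At distance $t\ge1$ from the boundary of the strip, we have $|H'-1|+|H''|+|H'''|\le Ce^{-2\pi t}$.
\end{lemma}

\begin{proof}
Koebe's theorem and the identity $H(w+1)-H(w)=1$ bound $|H'|$ by $C$ where $t\ge1/2$. The periodic function $H'-1$ has mean $0$ on horizontal lines, so the estimate follows from its Fourier expansion.
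\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:open}]
Let $\gamma$ be a simple closed geodesic on $Y$ of very small length $\ell_0$. Its standard collar has modulus at least $\pi/\ell_0-1$. Remove a ring of modulus $1$ from each end of the collar. This leaves an annulus
\[
A=\{x+iy\mid0<y<m_0\}/\Z,\qquad m_0\ge\pi/\ell_0-3 .
\]
For $m\in\CC$ with $h=\Re m>0$, let $Y(m)$ be obtained from $Y$ by taking $w=x+i(m/m_0)y$ as the complex coordinate on $A$. This is a holomorphic family with $Y(m_0)=Y$, and $A$ becomes an annulus $A(m)$ of modulus $h$.

The velocity in a direction $\dot m$ is represented by $-\dot m\,d\bar w/(2h\,dw)$ on $A(m)$. Its pairing with a holomorphic differential $\psi(w)\,dw^2$ is $-\frac12\dot m\langle\psi\rangle$, where $\langle\psi\rangle$ is the mean of $\psi$ on any horizontal circle. So the same vector is represented by a differential concentrated near the middle circle. On that circle the hyperbolic area density is at most $\pi^2/h^2$, by the Schwarz lemma. By \eqref{eq:bers}, the velocity has norm at most $3\pi^2|\dot m|/(2h^2)$.

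Join $m$ to $m'$ by a path that changes $\Im m$ only where $\Re m$ is very large. With $h'=\Re m'$, this gives
\begin{equation}\label{eq:dist}
d_1(Y(m),Y(m'))\le\frac{3\pi^2}{2}\Bigl(\frac1h+\frac1{h'}\Bigr).
\end{equation}
Hence $V_R(Y(m))$ has a limit $V_\infty$ as $h\to\infty$, and
\begin{equation}\label{eq:limit}
|V_R(Y(m))-V_\infty|\le\frac{9\pi^2}{4h}.
\end{equation}
In particular $V_C(Y(m))\le B'$ for $h\ge1$, where $B'$ depends only on $N$ and $B$.

Let $\ell$ be the length of $\gamma$ on $Y(m)$. In the Kleinian group of $Y(m)$, normalize $\gamma$ to have repelling fixed point $0$ and attracting fixed point $\infty$. Let $\Omega$ be the component of the domain of discontinuity that it preserves. A branch of the logarithm on $\Omega$ satisfies $\log\gamma(z)=\log z+\lambda$, where $\Re\lambda>0$ and $\lambda$ is holomorphic in $m$.

Put $u=2\pi/\lambda$ and $\zeta=\lambda^{-1}\log z$. In this coordinate the torus $T=\CC^*/\langle\gamma\rangle$ is $\CC/(\Z+iu\Z)$. It is foliated by horizontal circles of length $1$ and has height $\Re u$. It contains the annulus $\Omega/\langle\gamma\rangle$ of modulus $\pi/\ell$, which is homotopic to these circles. Therefore
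\begin{equation}\label{eq:chain}
h\le\pi/\ell\le\Re u .
\end{equation}
We show that both inequalities are equalities up to bounded errors.

\begin{claim}\label{claim:collar}
We have $\pi/\ell\le h+C$.
\end{claim}

\begin{proof}[Proof of Claim~\ref{claim:collar}]
Together with the two removed rings, $A(m)$ forms an annulus of modulus $h+2$. By the Schwarz lemma, the horizontal circles of $A(m)$ have hyperbolic length at most $\pi/2$. Since $\sinh(\pi/4)<1$, they lie in the standard collar of $\gamma$ in $Y(m)$. This collar is conformally a straight cylinder of circumference $1$ and height at least $\pi/\ell-1$.

Apply Lemma~\ref{lem:koebe} to the lift of the larger annulus to the annular cover of $Y(m)$. It shows that $A(m)$ lies in a straight subcylinder of height at most $h+C$. The rest of the collar consists of at most two annuli, of total modulus at least $\pi/\ell-h-C$. They lie in $Y(m)-A(m)=Y-A$ and are homotopic to $A$. So their total modulus is at most $\pi/\ell_0-m_0\le3$.
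\end{proof}

\begin{claim}\label{claim:tube}
There is a universal $h_0\ge1$ such that $\Re u\le\pi/\ell+C(B'+1)$ whenever $h\ge h_0$.
\end{claim}

\begin{proof}[Proof of Claim~\ref{claim:tube}]
A horizontal circle of $T$ that misses the image of the limit set lifts to a $\gamma$-invariant component of the domain of discontinuity. This component must be $\Omega$. Any two such circles cobound an annulus in $\Omega/\langle\gamma\rangle$, so together they fill a straight cylinder, possibly empty, of height at most $\pi/\ell$. Thus the $\zeta$-plane contains a horizontal strip of height $s=\Re u-\pi/\ell$ in which every point is within distance $1/2$ of the preimage of the limit set.

Fix a large universal number $R$. Consider the points
\[
\bigl(e^{\lambda\zeta},\ t\,|\lambda e^{\lambda\zeta}|\bigr),\qquad R\le t\le2R,
\]
of the upper half-space, where $\zeta$ lies in the strip at distance at least $20R$ from its boundary. Move such a point to $(0,t)$ by the similarity $z\mapsto(z-e^{\lambda\zeta})/(\lambda e^{\lambda\zeta})$.

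By \eqref{eq:chain}, $|\lambda|\le2\pi/h_0$. So, if $h_0$ is large in terms of $R$, the limit set becomes $1$-dense in the disk of radius $10R$ about $0$, and $\gamma$ becomes close to $z\mapsto z+1$. The first property shows that every open hemisphere seen from our point meets the limit set. Hence the point lies in the convex hull. The second shows that $\gamma$ moves the point by less than $2/R$, so it lies in the Margulis tube of $\gamma$.

Since $\gamma$ is not a proper power, these points form, modulo $\gamma$, an embedded region of the convex core. Its volume is $(s-40R)\int_R^{2R}t^{-3}\,dt$ if $s>40R$, and this is at most $B'$.
\end{proof}

By \eqref{eq:chain} and the two claims, $0\le\Re(u-m)\le W$ on the half-plane $h\ge h_0$, where $W$ depends only on $N$ and $B$. The gradient estimate for harmonic functions gives
\[
\Bigl|\frac{du}{dm}-1\Bigr|\le\frac{4W}{h}\qquad\text{for }h\ge2h_0 .
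\]

Let $h_1$ be large in terms of $W$ and $h_0$. Along the line $\Re m=h_1$, the function $\Im u$ increases at a rate of at least $1/2$, so it vanishes at some point $m_1$. On the horizontal ray $m_1+[0,\infty)$ we then have $|u/h-1|\le5W/h_1$. Hence, on this ray,
\begin{equation}\label{eq:lambda}
\Re(\lambda^2)=\Re\frac{4\pi^2}{u^2}\ge\frac{3\pi^2}{h^2},\qquad\text{while}\qquad\ell^2\le\frac{\pi^2}{h^2}.
\end{equation}

The strip that covers $A(m)$ is mapped into $\Omega$ by $e^{\lambda H(w)}$, and into the Fuchsian half-plane by $e^{\ell H_0(w)}$, where $H$ and $H_0$ are as in Lemma~\ref{lem:koebe}. The differential $\phi_{Y(m)}$ is the Schwarzian derivative of the first map minus that of the second. We have
\[
\{e^{\lambda H},w\}=-\tfrac12\lambda^2(H')^2+\{H,w\},
\]
and similarly for $H_0$. Evaluating on the middle circle, we get $\langle\phi_{Y(m)}\rangle=\frac12(\ell^2-\lambda^2)+O(e^{-\pi h})$, with a universal implied constant. By Theorem~\ref{thm:VR} and \eqref{eq:lambda}, on the ray
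\[
\frac{\partial V_R}{\partial h}=\frac14\bigl(\Re(\lambda^2)-\ell^2\bigr)+O(e^{-\pi h})\ge\frac{\pi^2}{4h^2}.
\]
Integrating along the ray gives $V_R(Y(m_1))\le V_\infty-\pi^2/(4h_1)$.

Put $Y'=Y(m_1)$. By \eqref{eq:dist}, and by \eqref{eq:limit} for $m=m_0$,
\[
V_R(Y')+\tfrac1{12}\,d_1(Y,Y')\le V_R(Y)-\frac{\pi^2}{8h_1}+\frac{C}{m_0}.
\]
The number $h_1$ depends only on $N$ and $B$, and $m_0\to\infty$ as $\ell_0\to0$. So the proposition holds with $\eta=\pi^2/(16h_1)$ and $\varepsilon$ sufficiently small.
\end{proof}

\end{document}
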